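# Vertex algebras for arbitrary quasi local Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liao, Tan and Wang identified the restricted modules of a *maximal* quasi vertex Lie algebra with the equivariant coordinated quasi modules of a vertex algebra. We prove a correspondence that assumes neither maximality nor any particular form of the commutators. It applies to every Lie algebra generated by series satisfying $q(t_1,t_2)[a(t_1),b(t_2)]=0$, with $q$ an arbitrary nonzero polynomial. The only defect is a canonical central extension. This extension is trivial for maximal algebras and for many non-maximal ones. We show that, within the framework of Chen–Liao–Tan–Wang, no choice of vertex algebra can remove the defect in general.

## 1. Introduction

We work over $\mathbb C$. A *quasi local Lie algebra* is a Lie algebra $\mathfrak g$ with a set $\mathcal A\subset\mathfrak g[[t^{\pm1}]]$ whose coefficients generate $\mathfrak g$, such that any $a,b\in\mathcal A$ satisfy
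$$q(t_1,t_2)[a(t_1),b(t_2)]=0$$
for some nonzero polynomial $q$. It is *$\Gamma$-local*, for a subgroup $\Gamma\le\mathbb C^\times$, if $q$ can always be taken to be a product of factors $t_1-\lambda t_2$ with $\lambda\in\Gamma$. A module $W$ is *restricted* if $a(t)W\subset W((t))$ for all $a\in\mathcal A$.

Fix $\epsilon\in\mathbb Z$, and put $\partial=t^\epsilon\frac{d}{dt}$ and $\partial^{(i)}=\partial^i/i!$. A subscript, as in $\partial_1$, indicates the variable acted on.

### 1.1 Previous results

The most general construction I know is that of Chen, Liao, Tan and Wang [CLTW2], which builds on [DLM, P, L1, L2, JKLT, CLTW1]. In their *quasi vertex Lie algebras*, the coefficients of $\mathcal A$ span $\mathfrak g$, and each commutator is a finite sum of terms
$$\big(\partial_2^{\,j}c(\mu t_2)\big)\,\partial_2^{(i)}t_1^{\epsilon-1}\delta(\lambda t_2/t_1)\qquad(c\in\mathcal A,\ \lambda,\mu\in\Gamma).$$
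These algebras are $\Gamma$-local. Such an algebra is *maximal* if all linear relations among the coefficients follow from constant-coefficient identities $\sum_i c_i\partial^{n_i}a_i(\lambda_it)=0$, with $c_i\in\mathbb C$ and $\lambda_i\in\Gamma$.

Theorem 1.4 of [CLTW2] constructs a vertex algebra $V_{\mathfrak g^0}$ such that every restricted $\mathfrak g$-module is a $\Gamma$-equivariant $\phi_\epsilon$-coordinated quasi $V_{\mathfrak g^0}$-module. It proves the converse when $\mathfrak g$ is maximal. Otherwise $V_{\mathfrak g^0}$ describes a cover of $\mathfrak g$, whose kernel can be large and non-central (Example 1).

Three other lines of work are relevant.

- Li [L1] showed that quasi local fields on a given vector space generate a vertex algebra, for arbitrary $q$. The commutator formulas of [L1, CLTW1], which lead back to a Lie algebra, assume that $q$ is homogeneous.
- Variable coefficients occur in the local setting in the Lie\* algebras of [BD]. Li and Sun [LS] treated elliptic affine algebras using the vertex $\mathbb C((t))$-algebras and "type zero" modules of [L3]. I borrow both notions.
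- Conformal algebras were attached to $\Gamma$-local algebras in [GK, K2]. For local algebras, the maximal algebra with a given conformal algebra is known to be a central extension; see [K1] and [B, §5].

### 1.2 New results

We treat two settings together.

- **Setting L (linear).** Here $\mathfrak g$ is $\Gamma$-local, $K=\mathbb C[t^{\pm1}]$, and $G=\Gamma$ acts by $t\mapsto\lambda t$.
- **Setting P (Puiseux).** Here $\mathfrak g$ is any quasi local Lie algebra, $K=\bigcup_n\mathbb C((t^{1/n}))$, and $G$ is the group of Puiseux substitutions.

Section 2 defines $G$-vertex $K$-algebras and their modules. In setting L they are $(\Gamma,\epsilon)$-vertex algebras, and "module" means exactly "$\Gamma$-equivariant $\phi_\epsilon$-coordinated quasi module" as in [CLTW2]. A module has *type zero* if its vertex operator map is $K$-linear.

Let $\mathfrak f$ be the free Lie algebra on the coefficients of generic series $\mathbf a(t)$, $a\in\mathcal A$. Let $\mathcal R\subset\mathfrak f[[t^{\pm1}]]$ be the smallest subspace that contains these series and is stable under:

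- multiplication by $t^{\pm1}$, the operator $d/dt$, and $\operatorname{ad}\mathfrak f$;
- the substitutions $t\mapsto\lambda t$ $(\lambda\in\Gamma)$ in setting L, or $t\mapsto\lambda t^d$ $(\lambda\in\mathbb C^\times,\ d\in\mathbb Z_{>0})$ in setting P.

A *field relation* is an element of $\mathcal R$ that vanishes in $\mathfrak g[[t^{\pm1}]]$. Let $\tilde{\mathfrak g}$ be the quotient of $\mathfrak f$ by the ideal generated by the coefficients of all field relations, and put $Z=\ker(\tilde{\mathfrak g}\to\mathfrak g)$. Thus $Z=0$ means that $\mathfrak g$ can be presented by identities between generating series.

**Theorem A.** *In either setting, $Z$ is central. For every $\epsilon$ there is a $G$-vertex $K$-algebra $V_{\mathfrak g}$, with a map $\mathcal A\to V_{\mathfrak g}$, such that:*

1. *Every restricted $\mathfrak g$-module has a unique type zero $V_{\mathfrak g}$-module structure with $Y_W(a)=a(t)$ for $a\in\mathcal A$.*
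2. *The same formula makes every type zero $V_{\mathfrak g}$-module a restricted $\tilde{\mathfrak g}$-module, on which $Z$ acts by $V_{\mathfrak g}$-module endomorphisms.*
3. *The category of restricted $\mathfrak g$-modules is thereby isomorphic to that of type zero $V_{\mathfrak g}$-modules killed by $Z$.*
4. *The category of restricted $\tilde{\mathfrak g}$-modules is isomorphic to that of all type zero $V_{\tilde{\mathfrak g}}$-modules. In setting L, $V_{\tilde{\mathfrak g}}=V_{\mathfrak g}$.*

**Theorem B.** *In setting L, let $C$ be the image of $\mathcal R$ in $\mathfrak g[[t^{\pm1}]]$.*

1. *If $\epsilon=0$ and $\Gamma\ne\{1\}$, every $V_{\mathfrak g}$-module has type zero.*
2. *We have $\tilde{\mathfrak g}\cong C/N$, where $N$ is spanned by the series $\partial u$ and $\lambda^{1-\epsilon}u(\lambda t)-u(t)$ for $u\in C$, $\lambda\in\Gamma$.*
3. *We have $Z=0$ if $\mathfrak g$ is a maximal quasi vertex Lie algebra, for any value of its own parameter, with associated group contained in $\Gamma$. We also have $Z=0$ if $H_2(\mathfrak g)=0$ and each $a\in\mathcal A$ is a sum of series $[y,b(t)]$ with $y\in\mathfrak g$, $b\in\mathcal A$.*

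Since $\Gamma$ can always be enlarged, we obtain a statement entirely in the language of [CLTW2].

**Corollary.** *Let $\mathfrak g$ be any quasi vertex Lie algebra, and let $\Gamma\neq\{1\}$ contain its associated group. There is a $(\Gamma,0)$-vertex algebra whose $\Gamma$-equivariant quasi modules are exactly the restricted modules of the central extension $\tilde{\mathfrak g}$. If $\mathfrak g$ is maximal, then $\tilde{\mathfrak g}=\mathfrak g$.*

In particular $\epsilon=0$ always suffices. This includes the Virasoro-like and Klein bottle algebras, for which [CLTW2] needs $\epsilon=1$.

The last two theorems concern sharpness.

**Theorem C.** *In setting P, let $C$ be the conformal algebra of Proposition 6, and choose an ordered $K$-basis of $C$. The monomials*
$$u_{1(-1)}\cdots u_{k(-1)}\mathbf 1\qquad(k\geq0,\ u_1\le\dots\le u_k\text{ basis elements})$$
*form a $K$-basis of $V_{\mathfrak g}$. Any $G$-vertex $K$-algebra that is generated by a copy of $\mathcal A$ and satisfies A(1) surjects onto $V_{\mathfrak g}$. Hence, if the type zero modules of one such algebra are exactly the restricted $\mathfrak g$-modules, the same holds for $V_{\mathfrak g}$.*

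Let $\mathfrak H$ be the Heisenberg algebra without zero mode. It has basis $c,\alpha_m$ $(m\ne0)$, with $c$ central and $[\alpha_m,\alpha_n]=m\delta_{m+n,0}c$. It is a quasi vertex Lie algebra with generating series $c$ and $\alpha(t)=\sum_{m\neq0}\alpha_mt^{-m-1}$.

**Theorem D.** *Let $V$ be any $(\Gamma,\epsilon)$-vertex algebra, $v\in V$ and $k\in\mathbb Z$. Suppose that some restricted $\mathfrak H$-module $W$ with $cW\ne0$ is a $V$-module with $Y_W(v)=t^k\alpha(t)$. Then $V$ has a module $W'$ with $\operatorname{Res}_t t^{-k}Y_{W'}(v)\neq0$, which therefore does not come from $\mathfrak H$. If $V$ is a $\Gamma$-vertex $K$-algebra and $W$ has type zero, then so does $W'$.*

So the central extension cannot be dropped from the Corollary, whatever vertex algebra is used to realize the generating series.

## 2. Definitions

**The group.** In setting P, $G$ consists of the substitutions
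$$t^r\mapsto\chi(r)\,t^{dr}(1+\eta)^r\qquad(r\in\mathbb Q),$$
where $\chi\in\operatorname{Hom}(\mathbb Q,\mathbb C^\times)$, $d\in\mathbb Q_{>0}$, and $\eta\in K$ has positive order. They form a group by the formal inverse function theorem.

Let $G_n$ be the stabilizer of $t^{1/n}$. Since $\mathbb C^\times$ is divisible, $g\mapsto g(t^{1/n})$ identifies $G/G_n$ with the set of nonzero series of positive order. We have $[G_n:G_{nk}]=k$. A series is fixed by $G_n$ exactly when it involves only integral powers of $t^{1/n}$.

In setting L we always take $n=1$, and $G_1=\{1\}$.

The chain rule gives $g\partial g^{-1}=j_g\partial$ with $j_g\in K^\times$. Put
$$g*u=j_g^{-1}\,gu,\qquad \textstyle\int u=\text{the coefficient of }t^{\epsilon-1}\text{ in }u .$$
Then $*$ is a group action and $\int\partial u=0$. In setting L, $j_\lambda=\lambda^{\epsilon-1}$ and $\int g*u=\int u$.

**Vertex algebras.** We use the standard theory of vertex algebras, Lie conformal algebras and their universal enveloping vertex algebras [K1, P]. The translation operator is also written $\partial$. A *vertex $K$-algebra* is a vertex algebra with a $K$-module structure such that
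$$Y(fu,x)\,hv=(e^{x\partial}f)\,h\,Y(u,x)v\qquad(f,h\in K).\tag{1}$$
Thus the modes $u_{(m)}$ are $K$-linear, and $(fu)_{(m)}=\sum_i(\partial^{(i)}f)\,u_{(m+i)}$.

For $j\in K^\times$ put
$$\rho_j(x)=\sum_{k\ge1}(j\partial)^{k-1}(j)\frac{x^k}{k!},\qquad Y^j(u,x)v=\sum_m\rho_j(x)^{-m-1}u_{(m)}v .$$
Then
$$\frac{d\rho_j}{dx}=j(1+\partial\rho_j),\qquad e^{xj\partial}=\sum_k\rho_j(x)^k\partial^{(k)}.\tag{2}$$
The first identity is immediate. It implies that both sides of the second solve $dE/dx=j\partial\circ E$ with $E(0)=1$.

A *$G$-vertex $K$-algebra* is a vertex $K$-algebra with a semilinear $G$-action fixing $\mathbf 1$, such that
$$g\big(Y(u,x)v\big)=Y^{j_g}(gu,x)\,gv.\tag{3}$$
In setting L, let $R_\lambda$ be the action of $\lambda^{-1}$. Then (3) reads $R_\lambda Y(u,x)R_\lambda^{-1}=Y(R_\lambda u,\lambda^{1-\epsilon}x)$. This makes sense without a $K$-module structure, and it defines *$(\Gamma,\epsilon)$-vertex algebras*.

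**Modules.** In setting L, a *multiplier* is a nonzero scalar times a product of factors $t_1-\lambda t_2$ with $\lambda\in\Gamma$. In setting P, it is any nonzero element of $\bigcup_n\mathbb C[[t_1^{1/n},t_2^{1/n}]]$.

Each multiplier has the form $q=(t_1^{1/n}-t_2^{1/n})^kq_0$ with $q_0(t,t)\in K^\times$. Since $\partial t^{1/n}$ is a unit,
$$(e^{x\partial_1+y\partial_2}q)|_{t_1=t_2=t}\in(x-y)^kK[[x,y]]^\times.\tag{4}$$

Put $\mathcal E^r(W)=\bigcup_n\operatorname{Hom}(W,W((t_1^{1/n},\dots,t_r^{1/n})))$. Elements of $\mathcal E(W)=\mathcal E^1(W)$ are called *fields*. For $F\in\mathcal E^2(W)$ define
$$\tau F=(e^{x\partial_1}F)|_{t_1=t_2=t}.$$
By (4), $\tau q$ is invertible in $K((x))$. The map $\tau$ is injective. Indeed, if $\tau F=0$, each homogeneous component of $Fw$ is a Laurent polynomial in $t_1^{1/n},t_2^{1/n}$ vanishing to infinite order on the diagonal.

A *$V$-module* is a space $W$ with a $G$-equivariant linear map $Y_W:V\to\mathcal E(W)$ such that $Y_W(\mathbf 1)=1$ and, for all $u,v\in V$, some multiplier $q$ satisfies
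$$F:=q\,Y_W(u)(t_1)Y_W(v)(t_2)\in\mathcal E^2(W),\qquad \tau F=(\tau q)\,Y_W(Y(u,x)v).\tag{5}$$

## 3. Fields and the commutator formula

Fields $u,v$ are *quasi local* if $q\,u(t_1)v(t_2)=q\,v(t_2)u(t_1)$ for some multiplier $q$. The common value then lies in $\mathcal E^2(W)$. Following Li, put
$$Y(u,x)v=\sum_m u_{(m)}v\,x^{-m-1}=(\tau q)^{-1}\tau\big(q\,u(t_1)v(t_2)\big).\tag{6}$$
This is independent of $q$.

The operations $fu$, $\partial u$, $gu$ and $u_{(m)}v$ are *natural*: a linear map that intertwines the inputs also intertwines the outputs. In particular they are compatible with invariant subspaces and quotients.

The next result extends theorems of [L1, L2, CLTW1] to Puiseux fields, by the same method.

**Proposition 1.** *A maximal set $U$ of pairwise quasi local fields is a $G$-vertex $K$-algebra under (6).*

Here "pairwise" includes the pairs $(u,u)$. By Zorn's lemma, every pairwise quasi local set lies in such a $U$.

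*Proof.* Let $u,v\in U$, and let $w$ be quasi local with both. Then $w$ is quasi local with $u+v$, $fu$, $\partial u$ and $gu$. For the last two, square the multiplier or substitute in it.

Choose multipliers $q_{12},q_{13},q_{23}$ for the three pairs, and put $F=q_{12}u(t_1)v(t_2)$. Induction on $k$ gives
$$q_{13}^{k+1}q_{23}\,[\partial_1^kF,w(t_3)]=0.$$
Setting $t_1=t_2$ shows that the coefficients of $\tau F$, and hence all $u_{(m)}v$, are quasi local with $w$. Apply these facts first with $w\in U$, and then with $w$ equal to the new field. By maximality, $U$ is closed under all the operations.

The vacuum axioms and (1) are immediate. Translation covariance follows from $(\partial-\frac d{dx})\tau=\tau\partial_2$. By (2),
$$g(\tau F)=\tau(g_1g_2F)|_{x\mapsto\rho_{j_g}(x)}.$$
Applying this to $F$ and to $q_{12}$ gives (3).

For locality, let $w\in U$ and $Q=q_{12}q_{13}q_{23}$. The series $H=Q\,u(t_1)v(t_2)w(t_3)$ is independent of the order of the three operators, so it lies in $\mathcal E^3(W)$. We have
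$$(e^{y\partial_2}H)|_{t_2=t_3}=(e^{y\partial_2}Q)|_{t_2=t_3}\;u(t_1)\,(Y(v,y)w)(t_3).$$
Each coefficient of $y$ on the right is a finite sum. Multiply it by a common multiplier, apply $\tau$, and cancel. This gives
$$(\tau'Q)\,Y(u,x)Y(v,y)w=\tau'H,$$
where $\tau'$ applies $e^{x\partial_1+y\partial_2}$ and sets all $t_i=t$. The same holds for $Y(v,y)Y(u,x)w$. By (4), $\tau'Q$ is $(x-y)^k$ times a monomial times a unit, where $k$ depends only on $q_{12}$. This proves locality. ∎

**Lemma 2.** *For a $V$-module $W$, we have $Y_W\partial=\partial Y_W$, and the fields $Y_W(v)$ are pairwise quasi local. Thus module structures are precisely the $G$-equivariant vertex algebra homomorphisms from $V$ to the algebras $U$ of Proposition 1.*

*Proof.* The first claim is (5) with $v=\mathbf 1$. For the second, choose $q$ that works in (5) for both orders, and put $F'=q\,Y_W(v)(t_2)Y_W(u)(t_1)$. Skew-symmetry in $V$ gives
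$$\tau F'=e^{x\partial}\big((e^{-x\partial_2}F')|_{t_1=t_2=t}\big)=(\tau q)\,Y_W\big(e^{x\partial}Y(v,-x)u\big)=\tau F.$$
Hence $F=F'$. ∎

The following formula is the key to arbitrary $q$. It recovers a commutator from the products of $v$ with the $G$-translates of $u$, with one term for each branch of $q=0$ through the origin other than the axes. In setting L it is known [CLTW1, §2].

**Proposition 3.** *Let $u,v$ be quasi local fields, with $u$ fixed by $G_n$. For all but finitely many $g\in G/G_n$, we have $(gu)_{(i)}v=0$ for all $i\ge0$. Moreover*
$$\Big[{\textstyle\int}u,\,v\Big]=\frac1n\sum_{g\in G/G_n}(g*u)_{(0)}v.\tag{7}$$

*Proof.* In setting P, replacing $n$ by a multiple does not change the statement. So we may assume that the multiplier $q$ is a series in $s=t_1^{1/n}$ and $t^{1/n}$, where $t=t_2$. Monomials and units can be cancelled from a multiplier. By Weierstrass preparation and the Newton–Puiseux theorem, we may therefore assume
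$$q=\prod_k(s-\gamma_k)^{m_k},$$
with distinct nonzero $\gamma_k\in K$ of positive order. In setting L, $q$ already has this form up to a scalar.

Choose $g_k\in G$ with $g_k(t^{1/n})=\gamma_k$. If $g$ lies in none of the cosets $g_kG_n$, then $q(g(t^{1/n}),t)\in K^\times$. Hence $Y(gu,x)v$ has no pole, which proves the first claim.

Fix $w\in W$ and put $H(s,t)=q\,u(t_1)v(t)w/\partial_1s$; note that $\partial_1s$ is a monomial. Since $n\int u=\operatorname{Res}_s(u/\partial_1s)$,
$$n\big[{\textstyle\int}u,v\big]w=\operatorname{Res}_s H\cdot(\iota_1-\iota_2)(1/q).$$
Here $\iota_1$ and $\iota_2$ are the expansions in $\mathbb C((s))((t^{1/m}))$ and $\mathbb C((t^{1/m}))((s))$, for a sufficiently divisible $m$.

Because $\gamma_k$ is nonzero and has positive order,
$$(\iota_1-\iota_2)(s-\gamma_k)^{-1}=\sum_{l\in\mathbb Z}\gamma_k^{\,l}s^{-l-1}.$$
Therefore $\operatorname{Res}_sH\cdot(\iota_1-\iota_2)(s-\gamma_k)^{-i-1}$ is the $i$-th Taylor coefficient of $H$ at $s=\gamma_k$. All sums here converge $t$-adically. Partial fractions now give
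$$n\big[{\textstyle\int}u,v\big]w=\sum_k\operatorname{Res}_y\,(H/q)(\gamma_k+y,t).$$

In the $k$-th residue, make the invertible change of variable $\gamma_k+y=e^{x\partial}\gamma_k$. Then
$$dy=e^{x\partial}\big(j_{g_k}^{-1}\,g_k(\partial t^{1/n})\big)\,dx.$$
The factor $e^{x\partial}g_k(\partial t^{1/n})$ cancels the denominator $\partial_1s$ of $H$. By (6) and (1), the residue becomes
$$\operatorname{Res}_x\,(e^{x\partial}j_{g_k}^{-1})\big(Y(g_ku,x)v\big)w=\big((g_k*u)_{(0)}v\big)w.\qquad∎$$

In setting L, applying (7) to $fu$ gives
$$\Big[{\textstyle\int}fu,\,v\Big]=\sum_{g\in\Gamma}\sum_{i\ge0}\partial^{(i)}(gf)\;(g*u)_{(i)}v\qquad(f\in K).\tag{8}$$

## 4. Enveloping vertex algebras

A *$G$-conformal $K$-algebra* is a Lie conformal algebra $C$ with a $K$-module structure and a semilinear $G$-action, such that:

- $\partial(fu)=(\partial f)u+f\partial u$ and $g\partial g^{-1}=j_g\partial$;
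- the singular parts in $x$ of (1) and (3) hold.

These singular parts involve only the products $u_{(i)}v$ with $i\geq0$. Homomorphisms preserve $K$, $\partial$, $G$ and these products. A *representation* of $C$ on $W$ is a homomorphism into an algebra $U\subset\mathcal E(W)$ as in Proposition 1.

**Proposition 4.** *There is a $G$-vertex $K$-algebra $V(C)$, generated by the image of a homomorphism $C\to V(C)$, through which every homomorphism from $C$ to a $G$-vertex $K$-algebra factors uniquely. Consequently, the category of type zero $V(C)$-modules is isomorphic to that of representations of $C$.*

*Proof.* Regard $K\oplus C$ as a Lie conformal algebra with $K$ central. Let $V$ be its universal enveloping vertex algebra modulo the ideal generated by
$$1_K-\mathbf 1,\qquad f_{(-1)}u-fu\quad(f\in K,\ u\in K\oplus C).$$
Since $K$ is central, $f\cdot v=f_{(-1)}v$ makes $V$ a vertex $K$-algebra.

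We claim that $(V,Y^j,\mathbf 1)$ is a vertex algebra with translation operator $j\partial$, for each $j\in K^\times$. This is a variable-coefficient form of Zhu's change of coordinates [Zh]. The vacuum axioms are clear. By (2) and the $K$-linearity of the modes,
$$[j\partial,Y^j(u,x)]=j(1+\partial\rho_j)\sum_m(-m-1)\rho_j^{-m-2}u_{(m)}=\frac{d}{dx}Y^j(u,x).$$
Locality follows by substituting $\rho_j(x_1),\rho_j(x_2)$ into the locality identity for $Y$, since $\rho_j(x_1)-\rho_j(x_2)\in(x_1-x_2)K[[x_1,x_2]]^\times$. This proves the claim.

By the axioms of $C$, each $g\in G$ gives a homomorphism of Lie conformal algebras $K\oplus C\to(V,Y^{j_g})$. Its extension to the enveloping vertex algebra kills the defining relations, because the $(-1)$-product by $f\in K$ is multiplication by $f$ for $Y^{j_g}$ as well. We obtain a semilinear map $g:V\to V$ satisfying (3).

Conjugate $e^{x\partial}$ by $gg'$ and compare the coefficients of $\partial$ using (2). This gives
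$$\rho_{j_{gg'}}(x)=\rho_{j_g}\big((g\rho_{j_{g'}})(x)\big).$$
So the composite of the maps attached to $g$ and $g'$ is a homomorphism $(V,Y)\to(V,Y^{j_{gg'}})$. It agrees on generators with the map attached to $gg'$, so the two are equal. Thus $G$ acts on $V$.

By construction, a homomorphism from $C$ extends uniquely to a $K$-linear vertex algebra homomorphism on $V$. By (3), the elements on which this extension commutes with $g$ form a subalgebra, so the extension is equivariant. The last assertion follows from Lemma 2 and naturality. ∎

## 5. The conformal algebra of $\mathfrak g$

**Lemma 5.** *In setting L, let $S\subset\Gamma$ be finite and $q=\prod_{g\in S}(t_1-gt)^m$. The $K$-linear map $K[t_1^{\pm1}]/(q)\to K^{m|S|}$ determined by*
$$f(t_1)\mapsto\big(\partial^{(i)}(gf)\big)_{g\in S,\ 0\le i<m}\qquad(f\in\mathbb C[t^{\pm1}])$$
*is bijective. In particular, a finite sum $\sum\partial^{(i)}(gf)\,c_{g,i}$, viewed as a function of $f$ with values in any $K$-module, determines the $c_{g,i}$.*

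*Proof.* The differences $gt-g't$ for $g\neq g'$ are units. By the Chinese remainder theorem and Taylor's formula, the values $g(d^if/dt^i)$ are coordinates on $K[t_1^{\pm1}]/(q)$. They are related to the $\partial^{(i)}(gf)$ by a triangular matrix with units on the diagonal. ∎

**Proposition 6.** *There are a Lie algebra homomorphism $\mathfrak g\to\mathfrak h$ and a $G$-conformal $K$-algebra $C$ of $\mathfrak h$-valued series, with the natural actions of $K$, $\partial$ and $G$, such that:*

- *(a) $C$ is generated by the image of $\mathcal A$;*
- *(b) formula (7) holds in $C$;*
- *(c) every restricted $\mathfrak g$-module carries a representation $\pi$ of $C$ with $\pi(a)=a(t)$ for $a\in\mathcal A$.*

*Proof in setting P.* Let $M$ be the direct sum of all restricted modules of the form $\mathcal U(\mathfrak g)/I$, with $I$ a left ideal. Put $\mathfrak h=\operatorname{End}M$. The image of $\mathcal A$ lies in an algebra $U\subset\mathcal E(M)$ as in Proposition 1. Let $C$ be the $G$-conformal $K$-subalgebra that it generates.

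Then (a) is clear, and (b) is Proposition 3. Every restricted module is a quotient of a direct sum of copies of $M$, so naturality gives (c).

*Proof in setting L.* Put $\mathfrak h=\mathfrak g$, and let $C$ be the image of $\mathcal R$. It is obtained from $\mathcal A$ by sums, the actions of $K$, $\partial$ and $G$, and the operation $(u,v)\mapsto[\int u,v]$.

These operations preserve pairwise $\Gamma$-locality. Only the last needs an argument. Let $q$ be a nonconstant multiplier that works for all pairs among $u,v,w$. Then $T=[[u(t_1),v(t_2)],w(t_3)]$ is killed by $q(t_1,t_2)$ and by $q(t_1,t_3)q(t_2,t_3)$. The resultant $r(t_2,t_3)$ of $q(t_1,t_2)$ and $q(t_1,t_3)$ with respect to $t_1$ is a multiplier lying in the ideal they generate. So $r(t_2,t_3)q(t_2,t_3)T=0$. Taking $\int$ in $t_1$ shows that $[\int u,v]$ and $w$ are $\Gamma$-local.

For $u,v\in C$ put $B_{u,v}(f)=[\int fu,v]$. Its $K$-linear extension to $K[t_1^{\pm1}]$ vanishes on the ideal generated by a multiplier. By Lemma 5, there is a unique finite expansion
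$$B_{u,v}(f)=\sum_{g,i}\partial^{(i)}(gf)\,c^{u,v}_{g,i},\qquad c^{u,v}_{g,i}\in C.$$
Define $u_{(i)}v=c^{u,v}_{1,i}$. Each axiom now follows by comparing coefficients, using Lemma 5.

*Sesquilinearity.* We have $B_{\partial u,v}(f)=-B_{u,v}(\partial f)$ and $B_{hu,h'v}(f)=h'B_{u,v}(hf)$. These give $(\partial u)_{(i)}v=-i\,u_{(i-1)}v$ and the singular part of (1).

*Equivariance.* The identity $B_{u,v}(f)=B_{g*u,v}(gf)$ gives $c^{u,v}_{g,i}=(g*u)_{(i)}v$. This is (8), and hence (b). The identity $gB_{u,v}(f)=B_{u,gv}(f)$ then gives
$$g(u_{(i)}v)=j_g^{-i}\,(g*u)_{(i)}gv,\tag{9}$$
which is the singular part of (3).

*Skew-symmetry.* For all $h\in K$ we have $\int hB_{u,v}(f)=-\int fB_{v,u}(h)$. Integrating by parts and using $\int g*u=\int u$, we get
$$B_{u,v}(f)=-\sum_{g,i}(-1)^i\,g^{-1}*\partial^{(i)}\big(f\,c^{v,u}_{g,i}\big).\tag{10}$$
The terms with $g=1$ give $u_{(m)}v=-\sum_k(-1)^{m+k}\partial^{(k)}(v_{(m+k)}u)$.

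*Jacobi identity.* Expand both sides of
$$\big[{\textstyle\int}fu,[{\textstyle\int}hv,w]\big]-\big[{\textstyle\int}hv,[{\textstyle\int}fu,w]\big]=\big[{\textstyle\int}hB_{u,v}(f),w\big]$$
in the functions $\partial^{(m)}(gf)\,\partial^{(k)}(g'h)$. The coefficients are unique, by Lemma 5 applied twice. On the right, the part with $g=g'=1$ is $\sum_{i,l}\partial^{(l)}(h\,\partial^{(i)}f)\,(u_{(i)}v)_{(l)}w$. Therefore
$$u_{(m)}v_{(k)}w-v_{(k)}u_{(m)}w=\sum_i\binom mi(u_{(i)}v)_{(m+k-i)}w.$$

So $C$ is a $G$-conformal $K$-algebra, and (a) follows from (b).

For (c), let $W$ be restricted. The action of $\mathfrak g$ sends $C$ into $\mathcal E(W)$, because $\mathcal E(W)$ is stable under $K$, $\partial$, $G$ and commutators with endomorphisms. The image is pairwise quasi local. Formula (8) holds both in $C$ and in $\mathcal E(W)$, so the products are preserved by Lemma 5. ∎

We define $V_{\mathfrak g}=V(C)$.

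## 6. Proofs of Theorems A and B

### Theorem A

Suppose $y\in\mathfrak f$ vanishes in $\mathfrak g$. Then $[y,\mathbf a(t)]$ is a field relation for every $a\in\mathcal A$. So the image of $y$ commutes with the generators of $\tilde{\mathfrak g}$, and $Z$ is central.

**(1)** This follows from Proposition 4 and Proposition 6(a),(c).

**(2)** Let $\pi$ be the representation of $C$ on a type zero module $W$. If $u\in C$ is fixed by $G_n$, so is $\pi u$. In particular, $\pi a$ involves only integral powers of $t$ for $a\in\mathcal A$. Formula (7) holds both in $C$ and in $\mathcal E(W)$, so
$$\big[{\textstyle\int}\pi u,\pi v\big]=\pi\big[{\textstyle\int}u,v\big]\qquad(u,v\in C).\tag{11}$$

Let $\mathfrak f$ act on $W$ by $\mathbf a(t)\mapsto\pi a$. For $r\in\mathcal R$, let $r_W$ be its action on $W$ and $\bar r$ its image in $\mathfrak h[[t^{\pm1}]]$. Consider the space of $r$ such that $\bar r\in C$ and $r_W=\pi\bar r$.

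This space contains the series $\mathbf a(t)$. It is stable under $t^{\pm1}$, $d/dt$ and the permitted substitutions, since $\pi$ commutes with $K$, $\partial$ and $G$. By (11), it is stable under brackets with the generators $\int t^m\mathbf a$, and hence under $\operatorname{ad}\mathfrak f$. So it is all of $\mathcal R$.

Every field relation therefore acts as zero, and $W$ is a restricted $\tilde{\mathfrak g}$-module. The elements of $Z$ commute with all $\pi a$. By naturality, they commute with $Y_W(V_{\mathfrak g})$.

**(3)** If $Z$ acts as zero, then $W$ is a restricted $\mathfrak g$-module. By the uniqueness in (1), the two constructions are mutually inverse. By naturality, the morphisms agree.

**(4)** Suppose $q[a(t_1),b(t_2)]=0$ in $\mathfrak g$. Then the coefficient of each power of $t_1$ in $q[\mathbf a(t_1),\mathbf b(t_2)]$ is a field relation. So $\tilde{\mathfrak g}$ is quasi local with the same polynomials.

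Also, $\mathfrak g$ and $\tilde{\mathfrak g}$ have the same field relations. Hence the ideal $Z$ attached to $\tilde{\mathfrak g}$ is zero, and (3) applies to $\tilde{\mathfrak g}$. In setting L, both conformal algebras are the quotient of $\mathcal R$ by the field relations, with the same operations. Thus $V_{\tilde{\mathfrak g}}=V_{\mathfrak g}$. ∎

### Theorem B

**(1)** Put $T=Y_W(t\mathbf 1)$. Since $\epsilon=0$, Lemma 2 gives $dT/dt=1$. So $T=t+c$ with $c\in\operatorname{End}W$. Equivariance gives $T(\lambda t)=\lambda T(t)$ for some $\lambda\ne1$, whence $c=0$. Then
$$Y_W(tv)=T_{(-1)}Y_W(v)=t\,Y_W(v)$$
for all $v$, so $Y_W$ is $K$-linear.

**(2)** Identify $C$ with the image of $\mathcal R$ in $\tilde{\mathfrak g}[[t^{\pm1}]]$. The map $\int:C\to\tilde{\mathfrak g}$ kills $N$. It is onto, since its image is an ideal containing the generators.

Write $\langle u\rangle$ for the class of $u$ in $C/N$. Since $N$ is stable under $\operatorname{ad}\tilde{\mathfrak g}$, the bracket
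$$[\langle u\rangle,\langle v\rangle]=\big\langle[{\textstyle\int}u,v]\big\rangle$$
is well defined. It satisfies the Leibniz identity, and it is skew-symmetric by (10) with $f=1$. So $C/N$ is a Lie algebra.

Define $\hat u\in(C/N)[[t^{\pm1}]]$ by $\int f\hat u=\langle fu\rangle$ for all $f\in K$. The map $u\mapsto\hat u$ commutes with $K$, $\partial$ and $G$, and sends $[\int u,v]$ to $[\langle u\rangle,\hat v]$. As in the proof of A(2), the homomorphism $\mathfrak f\to C/N$ given by $\mathbf a\mapsto\hat a$ sends each $r\in\mathcal R$ to $\hat{\bar r}$. It therefore factors through $\tilde{\mathfrak g}$ and sends $\int u$ to $\langle u\rangle$. So $\int:C/N\to\tilde{\mathfrak g}$ is an isomorphism.

**(3)** Suppose $\mathfrak g$ is maximal. The coefficients in $t_1$ of its commutator formulas are field relations, so $\tilde{\mathfrak g}$ is spanned by the coefficients of the generating series. The identities in the definition of maximality are also field relations. Hence there is a surjective linear map $\mathfrak g\to\tilde{\mathfrak g}$ which is a section of the projection. Thus $Z=0$.

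In the second case, the identities $a=\sum[y,b(t)]$ lift to field relations, so $\tilde{\mathfrak g}$ is perfect. The central extension splits because $H_2(\mathfrak g)=0$. Again $Z=0$. ∎

## 7. Proof of Theorem C

Let $F_k$ be the $K$-span of the monomials $u_{1(-1)}\cdots u_{l(-1)}\mathbf 1$ with $l\le k$ and $u_i\in C$. These spaces exhaust $V_{\mathfrak g}$.

For elements of $C$, each negative mode is the $(-1)$-mode of a derivative, and a commutator of modes is a sum of modes. So the nonnegative modes preserve $F_k$, and monomials of length $k$ are symmetric modulo $F_{k-1}$. By (1), they are also $K$-multilinear modulo $F_{k-1}$. Hence the ordered monomials span $V_{\mathfrak g}$.

We show that their images in $\mathcal E(M)$ are $K$-linearly independent, by the usual coproduct argument for enveloping algebras. Suppose that a nontrivial combination $v=\sum_If_Iu_I$ of ordered monomials acts as zero on $M$. Then it acts as zero on every restricted module. Let $k$ be the greatest length that occurs.

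For $S\subset\{1,\dots,k\}$, let $\mathfrak g$ act on $M^{\otimes k}$ through the factors in $S$. This is a restricted module; call its vertex operator map $Y_S$. Write $u^{[i]}$ for $u$ acting on the $i$-th factor. By (6),
$$(u^{[i]})_{(m)}(v_1\otimes\dots\otimes v_k)=v_1\otimes\dots\otimes u_{(m)}v_i\otimes\dots\otimes v_k.$$
So $u\mapsto\sum_{i\in S}u^{[i]}$ is a representation of $C$. By uniqueness, it is the restriction of $Y_S$.

Expand $\sum_S(-1)^{k-|S|}Y_S(v)=0$. By inclusion–exclusion, only the terms involving all $k$ factors survive:
$$\sum_{I=(i_1\le\dots\le i_k)}f_I\sum_{\sigma\in\mathfrak S_k}u_{i_{\sigma(1)}}\otimes\dots\otimes u_{i_{\sigma(k)}}=0.$$
A field $u$ defines a $K$-valued function $(w^*,w)\mapsto\langle w^*,u(t)w\rangle$ on $M^*\times M$, and this assignment is injective and $K$-linear. Since $K$ is a field, tensor products of linearly independent functions are linearly independent. So $f_I=0$ for all $I$ of length $k$, a contradiction.

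Thus the ordered monomials form a basis, and $Y_M$ is injective. If $V'$ is another algebra as in the theorem, its image in $\mathcal E(M)$ is the algebra generated by $\mathcal A$. That algebra is $Y_M(V_{\mathfrak g})\cong V_{\mathfrak g}$. So $V'$ surjects onto $V_{\mathfrak g}$, and every type zero $V_{\mathfrak g}$-module is a type zero $V'$-module. ∎

## 8. Proof of Theorem D

We use an infinitesimal, equivariant version of Li's $\Delta$-operator [L4]. Work in setting L. By Lemma 2, $Y_W(V)$ lies in an algebra $U$ as in Proposition 1. Then $J=t^\epsilon\alpha(t)$ lies in $U$, and $\int J=0$.

Adjoin to $K$ a formal logarithm $\ell$, with $\partial\ell=t^{\epsilon-1}$. Formula (1) makes $K[\ell]\otimes_KU$ a vertex algebra containing $U$; it is a quotient of the tensor product vertex algebra $K[\ell]\otimes U$. For $u\in U$ put
$$Du=\sum_{g\in\Gamma}\big(\ell\,(g*J)\big)_{(0)}u=\ell\,\big[{\textstyle\int}J,u\big]+\sum_{g\in\Gamma}\sum_{i\ge1}(\partial^{(i)}\ell)\,(g*J)_{(i)}u.$$
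The finiteness of the sums and the second equality follow from Proposition 3. Since $\int J=0$, we have $Du\in U$.

Zero modes are derivations, so $D$ is a $K$-linear derivation of the vertex algebra $U$. For $i\geq1$, the series $\partial^{(i)}\ell$ is a scalar multiple of $t^{i(\epsilon-1)}$, so each $g\in\Gamma$ multiplies it by $j_g^{\,i}$. Together with (9), this shows that $D$ commutes with $\Gamma$.

The Heisenberg relations say $[\int fJ,J]=(\partial f)\,c$. By (8) and Lemma 5, the only nonzero product $(g*J)_{(i)}J$ with $i\ge0$ is $J_{(1)}J=c$. Thus $DJ=t^{\epsilon-1}c$, that is, $D\alpha=t^{-1}c$.

On $W'=W\otimes\mathbb C[\theta]/(\theta^2)$ define
$$Y_{W'}(u)=Y_W(u)+\theta\,DY_W(u)\qquad(u\in V).$$
These fields are pairwise quasi local. The map preserves the vacuum and all products, because $D$ is a derivation. It is $\Gamma$-equivariant, and it is $K$-linear if $Y_W$ is. Finally,
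$$\operatorname{Res}_t t^{-k}Y_{W'}(v)=\theta c\ne0.\qquad∎$$

## 9. Two examples

**Example 1 (non-maximal algebras with $Z=0$).** Let $\mathfrak s$ be a finite-dimensional simple Lie algebra, let $A$ be a commutative algebra with an invertible element $\xi$, and let $\mathfrak g=\mathfrak s\otimes A$. Choose any subalgebra $\mathfrak b$ with $\mathbb C[\xi^{\pm1}]\mathfrak b=\mathfrak g$. The series
$$y(t)=\sum_m y\xi^mt^{-m-1}\qquad(y\in\mathfrak b)$$
make $\mathfrak g$ a quasi vertex Lie algebra with $\epsilon=0$ and trivial group.

An identity $\sum_n\partial^ny_n(t)=0$ says that
$$\sum_n(-1)^nn!\binom mn y_n\xi^{-n}=0\quad\text{for all }m\in\mathbb Z,$$
which forces every $y_n=0$. So the cover used in [CLTW2] is $\mathfrak b\otimes\mathbb C[t^{\pm1}]\to\mathfrak g$, $t\mapsto\xi$. This loop algebra has trivial centre.

Take $A=\mathbb C[\xi^{\pm1},\eta]/(\eta^2-\xi^3+\xi)$. The quotient $\mathfrak g/(\xi-\mu)\mathfrak g$ is semisimple for $\mu=2$ but not for $\mu=1$. If the cover were injective, both quotients would be isomorphic to $\mathfrak b$. So for every choice of $\mathfrak b$, the algebra is non-maximal and the kernel is non-central.

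In contrast, $Z=0$ for every $A$ and $\mathfrak b$. The commutator formulas show that $\tilde{\mathfrak g}$ is spanned by the coefficients of the generating series. Each linear relation $\sum y_i\xi^{m_i}=0$ is the residue of the field relation $\sum t^{m_i}y_i(t)=0$. By the Corollary, the restricted $\mathfrak g$-modules are exactly the $\{\pm1\}$-equivariant quasi $V_{\mathfrak g}$-modules.

**Example 2 (quasi local but not $\Gamma$-local).** Let
$$\mathcal B=\langle\xi,\sigma\mid\sigma\xi^k\sigma^{-1}=\xi^l\rangle$$
be a Baumslag–Solitar group, with $k\neq l$ positive integers. It acts on $\mathbb Q$ by $\xi(y)=y+1$ and $\sigma(y)=ly/k$. Let $\mathfrak g=\mathbb C[\mathcal B]$ with the commutator bracket, and put
$$e_\gamma(t)=\sum_m\xi^m\gamma\,t^{-m}\qquad(\gamma\in\mathcal B).$$

Each $\gamma$ satisfies $\gamma\xi^\nu=\xi^\mu\gamma$ for some positive integers $\mu,\nu$, since such elements form a subgroup containing $\xi$ and $\sigma$. Then $t_1^\mu-t_2^\nu$ kills $e_\gamma(t_1)e_\beta(t_2)$ for all $\beta$. So $\mathfrak g$ is quasi local.

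Suppose a nonzero homogeneous polynomial killed $[e_\sigma(t_1),e_1(t_2)]$. Its product with $t_1-t_2$ would kill $e_\sigma(t_1)e_1(t_2)$. This would give a linear relation among elements $\xi^i\sigma\xi^j$ with $i+j$ fixed. These elements are distinct, as they send $0$ to $i+jl/k$. So the series are not $\Gamma$-local for any $\Gamma$, and [CLTW2] does not apply to them.

We have the field relations $e_{\xi\gamma}(t)=t\,e_\gamma(t)$ and
$$[\gamma,e_\beta(t^\mu)]=\frac1\mu\sum_{i=0}^{\nu-1}\sum_{\zeta^\mu=1}t^{-\mu i}e_{\gamma\xi^i\beta}(\zeta t^\nu)-e_{\beta\gamma}(t^\mu).$$
They show that $\tilde{\mathfrak g}$ is spanned by the constant terms of the $e_\gamma$, which map to a basis of $\mathfrak g$. Hence $Z=0$. By Theorem A, the restricted $\mathfrak g$-modules are exactly the type zero $V_{\mathfrak g}$-modules.

Nontrivial restricted modules exist. The elements $\gamma$ with $\gamma(0)\ge0$ span a subalgebra $\mathfrak g_+$. For fixed $\beta,\gamma$, it contains $\beta\xi^m\gamma$ for all large $m$. By induction on the length of PBW monomials, the module induced from the trivial $\mathfrak g_+$-module is restricted.
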